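\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}\,}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\bbb}{|\!|\!|}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\scal}{\mathcal{S}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\it Definition:\/} }{\par\medskip}

\title[Universality of zeros without a parametrix]
{Universality of Zeros on Symplectic Manifolds without a Parametrix}
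\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeros of Gaussian random almost holomorphic sections of the powers $L^N$
of a pre-quantum line bundle over a compact symplectic manifold have, at the
scale $1/\sqrt N$, the same limiting correlations as in the K\"ahler case.
This theorem of Bleher, Shiffman and Zelditch was derived from a parametrix
for the Szeg\"o kernel and a Kac-Rice formula for singular jet distributions.
We give a short proof that needs neither. A dimension count and a mean value
formula show that the coherent states are close in $\lcal^2$ to those of the
Bargmann-Fock space. One application of the coarea formula then exhibits the
correlations as Lipschitz functions of the coherent states. The convergence
obtained is locally uniform, with error $O(N^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

The local statistics of a random configuration of points often retain no
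trace of the model that produced it. Eigenvalues of large random matrices are
the standard example, and zeros of random polynomials are another. Hannay
\cite{Ha} computed the limit correlations of zeros for the $SU(2)$ ensemble of
polynomials in one variable. Bleher, Shiffman and Zelditch \cite{BSZ1,BSZ2}
showed that this limit and its higher dimensional analogues govern the
holomorphic sections of every positive line bundle. In \cite{BSZ3} they proved
that the same limits persist on symplectic manifolds, where holomorphic
sections need not exist. The aim of this article is to give a simpler proof of
the symplectic theorem.

Let $(M,\om)$ be a compact symplectic manifold of dimension $2m$, with a
compatible almost complex structure $J$ and metric $g=\om(\cdot,J\cdot)$. Let
$(L,h,\nabla)$ be a hermitian line bundle with a metric connection whose
curvature $\Theta$ satisfies $\frac i2\Theta=\om$. We write
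$\hcal_N=H^0_J(M,L^N)$ for the space of almost holomorphic sections of Boutet
de Monvel and Guillemin \cite{BG}; its definition is recalled in
\S\ref{s-BG}. Sections of $L^N$ are given the inner product
$$\langle u,v\rangle=N^m\int_M h^N(u,v)\,dV\,,\qquad dV=\om^m/m!\,.$$
(The factor $N^m$ is a convenience and has no effect on zeros.) The {\it
standard Gaussian\/} on a Hilbert space of complex dimension $d$ is the measure
with density $\pi^{-d}e^{-\|s\|^2}$.

Let $s=(s_1,\dots,s_k)$ be a standard Gaussian element of $\hcal_N^k$, and let
$|Z_s|$ be the $(2m-2k)$-dimensional volume measure on its zero set. Denote by
$M_n$ the set of $n$-tuples $z=(z^1,\dots,z^n)$ of distinct points of $M$. The
{\it $n$-point zero correlation function\/} $K^N_{nk}$ is the density of the
expected product measure $\E|Z_s|^n$ with respect to Riemannian volume on
$M_n$. To write it down, put $\bbb\xi\bbb=\sqrt{\det(\xi\xi^*)}$ for a real
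linear map $\xi$ between Euclidean spaces. Let $A(z)$ be the $n\times n$
covariance matrix of $s_1(z^1),\dots,s_1(z^n)$, computed in unit frames.

\begin{theo}\label{formula}
On the open subset of $M_n$ where $\det A>0$, the function $K^N_{nk}$ is
continuous, and
\begin{equation}\label{KN}
K^N_{nk}(z)=\frac1{[\pi^n\det A(z)]^k}\,
\E\Big(\prod_{p=1}^n\bbb\nabla s(z^p)\bbb\ \Big|\ s(z^1)=\dots=s(z^n)=0\Big)\,.
\end{equation}
\end{theo}

This is a form of the Kac-Rice formula of \cite{BSZ3}. The conditioning simply
means that $s$ is a standard Gaussian in the indicated subspace.

The universal limit is built from the Bargmann-Fock kernel
\begin{equation}\label{BF}
\phi_w(z)=\pi^{-m}\,e^{z\cdot\bar w-\frac12|z|^2-\frac12|w|^2}\,,
\qquad z,w\in\C^m\,.
\end{equation}
Let $f=(f_1,\dots,f_k)$ consist of independent complex Gaussian fields on
$\C^m$ with $\E f_j(z)\overline{f_j(w)}=\phi_w(z)$. Put
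$A^\infty(z)=\big(\phi_{z^{p'}}(z^p)\big)_{p,p'}$, and let $\xi^p$ be the
complex $k\times m$ matrix $\big(\d f_j/\d z_q\big)(z^p)$. The limit found in
the K\"ahler case (see \cite{BSZ2} and \cite[\S5.2]{BSZ3}) is
\begin{equation}\label{Kinf}
K^\infty_{nkm}(z)=\frac1{[\pi^n\det A^\infty(z)]^k}\,
\E\Big(\prod_{p=1}^n\det{}_\C(\xi^p\xi^{p*})\ \Big|\
f(z^1)=\dots=f(z^n)=0\Big)\,.
\end{equation}

\begin{theo}\label{main}
Let $z_0\in M$, and choose complex coordinates $\{x_j\}$ centered at $z_0$ such
that, at $z_0$, $\om=\frac i2\sum dx_j\wedge d\bar x_j$ and
$\d/\d x_j\in T^{1,0}M$. Let $n,k\ge1$. Then, in these coordinates,
$$\frac1{N^{nk}}\,K^N_{nk}\Big(\frac{z^1}{\sqrtn},\dots,\frac{z^n}{\sqrtn}\Big)
=K^\infty_{nkm}(z^1,\dots,z^n)+O\Big(\frac1{\sqrtn}\Big)$$
as $N\to\infty$, uniformly on compact subsets of $(\C^m)_n$.
\end{theo}

In particular the convergence holds in $\mathcal D'((\C^m)_n)$, which is
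Theorem~1.2 of \cite{BSZ3}. The error estimate against test functions given in
\cite[\S5.2]{BSZ3} follows as well.

The original proof has three layers. First, Shiffman and Zelditch
\cite{SZ1,SZ2} construct a parametrix for the Szeg\"o projector as a Fourier
integral operator with complex phase, and obtain the near-diagonal expansion of
its kernel by stationary phase. Second, they deduce a limit theorem for the
joint distribution of the $1$-jets, which degenerates as $N\to\infty$. Third,
\cite{BSZ3} proves a Kac-Rice formula for singular jet distributions, using
wave front sets and approximate identities. Later treatments of the kernel
\cite{DLM,MM2,Ch} avoid Fourier integral operators, but they start from other
definitions of the space of sections, and they too construct a complete
asymptotic expansion.

Here no kernel is constructed. We prove two inequalities in $\lcal^2$. One
says that elements of $\hcal_N$ nearly satisfy the Cauchy-Riemann equations
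(Proposition \ref{apriori}). The other is its converse: a section that nearly
satisfies these equations is near $\hcal_N$ (Proposition \ref{complete}). The
converse comes from counting dimensions. By the first inequality and a mean
value formula, a Bargmann-Fock coherent state transplanted to $M$ nearly
reproduces the $1$-jets of elements of $\hcal_N$. By the second, it nearly
belongs to $\hcal_N$. Hence it is near the true coherent state (Theorem
\ref{coherent}). Finally, the right side of (\ref{KN}) is a locally Lipschitz
function of finitely many coherent states, whether or not the jet distribution
is degenerate.

About $\hcal_N$ we assume only the basic properties from \cite{BG} listed in
Theorem \ref{BG}: two conditions belonging to its definition, and the
Riemann-Roch formula for its dimension. We also use the index theorem for
$\dbar+\dbar^*$, the elementary calculus of pseudodifferential operators, the
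Sobolev inequality, Sard's theorem and the coarea formula. No result of
\cite{BSZ3,SZ1,SZ2} is used. The method does not yield the higher terms in the
kernel expansion, which Theorem \ref{main} does not require.

Several ingredients have a history. Transplanted Gaussians are the peak
sections of Tian \cite{Ti} and Donaldson \cite{Do}. In the holomorphic case,
approximate reproducing formulas and rescaling arguments for the Bergman kernel
appear in \cite{BBS,HKSX,Be}. Lemma \ref{BK} is a version of the spectral gap
of Borthwick-Uribe \cite{BU} and Ma-Marinescu \cite{MM1}. The closest precedent
for Proposition \ref{complete} is the comparison, in those two papers, of the
kernel of the Dirac operator with the low eigenspaces of the Bochner Laplacian.
There the comparison determines a dimension, whereas here the known dimension
yields the comparison. The use of the coarea formula for random zeros is
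classical; see \cite{ShSm,BSZ3} and \cite[Appendix~C]{Le}.

\section{The Bargmann-Fock model}\label{s-model}

The local model is the trivial line bundle over $\C^m$ with connection form
$\beta_0=\frac12\sum(z_jd\bar z_j-\bar z_jdz_j)$. Its Cauchy-Riemann operators
are
$$\bar Z^0_j=\frac{\d}{\d\bar z_j}+\frac{z_j}2\,,\qquad 1\le j\le m\,.$$
We write $\d_1,\dots,\d_{2m}$ for the real partial derivatives on $\C^m$ and
$\d_0$ for the identity. For $0\le q\le 2m$, let $\phi_{w,q}$ be the result of
applying $\d_q$ to (\ref{BF}) in the variable $w$. These functions are
annihilated by the $\bar Z^0_j$, and they stay in a bounded subset of Schwartz
space when $w$ is bounded. They reproduce $1$-jets up to an error controlled by
the Cauchy-Riemann operators:

\begin{lem}\label{mean}
Given $R,r>0$, there is a constant $C$ such that, for every Schwartz function
$u$, for $|w|\le R$ and for $0\le q\le 2m$,
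$$|\d_qu(w)-\langle u,\phi_{w,q}\rangle|\le
C\max_{\substack{1\le j\le m\\ 0\le q'\le2m}}\ \sup_{z\in\C^m}\
(1+|z|)^{-r}\,|\d_{q'}\bar Z^0_ju(z)|\,.$$
\end{lem}

\begin{proof}
Put
$$F(\zeta)=e^{\frac12|\zeta|^2+i\Im(w\cdot\bar\zeta)}u(w+\zeta)\,,\qquad
I(t)=\pi^{-m}\int_{\C^m}F(t\zeta)\,e^{-|\zeta|^2}d\zeta\,.$$
Then $I(0)=u(w)$ and $I(1)=\langle u,\phi_w\rangle$. Differentiation in $t$
produces the two sums $\sum\zeta_jF_{\zeta_j}(t\zeta)$ and
$\sum\bar\zeta_jF_{\bar\zeta_j}(t\zeta)$. For $t>0$ their Gaussian integrals
are equal, as one sees by differentiating the invariance of $I(t)$ under
$\zeta\mapsto e^{i\theta}\zeta$. Since
$F_{\bar\zeta_j}=e^{\frac12|\zeta|^2+i\Im(w\cdot\bar\zeta)}
(\bar Z^0_ju)(w+\zeta)$, we obtain
$$\langle u,\phi_w\rangle-u(w)=\frac2{\pi^m}\sum_j\int_0^1\!\!\int_{\C^m}
e^{-(1-\frac{t^2}2)|\zeta|^2+it\Im(w\cdot\bar\zeta)}\,\bar\zeta_j\,
(\bar Z^0_ju)(w+t\zeta)\,d\zeta\,dt\,.$$
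Apply $\d_q$ in $w$ under the integral sign. The exponential has modulus at
most $e^{-|\zeta|^2/2}$, which absorbs every power of $|\zeta|$.
\end{proof}

\section{Almost holomorphic sections}\label{s-ah}

Throughout, $\ep=N^{-1/2}$, and $C$ denotes constants independent of $N$.

\subsection{The Boutet de Monvel-Guillemin spaces}\label{s-BG}

Let $X\subset L^*$ be the unit circle bundle, $\alpha$ its connection form, and
$\Sigma=\{(x,r\alpha_x):x\in X,\ r>0\}\subset T^*X$. We identify sections of
$L^N$ isometrically with the functions on $X$ of weight $N$, that is, those on
which $T=-i\,\d/\d\theta$ acts as multiplication by $N$. The covariant
derivative $\nabla_Y$ then becomes the horizontal lift $\wh Y$ of the vector
field $Y$, and $\dbar=\nabla^{0,1}$ becomes the operator $\dbar_b$.

Boutet de Monvel and Guillemin replace $\dbar_b$ by an $S^1$-invariant
classical pseudodifferential operator $\bar D_0$ of order one. By definition,
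$\hcal_N$ is the weight $N$ part of $\ker\bar D_0$; it is a finite dimensional
space of smooth sections. Let $\Pi$ and $\Pi_N$ be the orthogonal projections
onto $\ker\bar D_0$ and $\hcal_N$.

\begin{theo}\label{BG}
{\rm (\cite{BG}, Lemmas 14.11 and 14.14 and Theorem A~5.9)}
\begin{enumerate}
\item[{\rm i)}] The principal symbol of $\bar D_0-\dbar_b$ vanishes to second
order on $\Sigma$.
\item[{\rm ii)}] The wave front relation of $\Pi$ lies in the diagonal of
$\Sigma$.
\item[{\rm iii)}] For large $N$, \
$\dim\hcal_N=\int_Me^{Nc_1(L)}\,\mathrm{Td}(M,J)$.
\end{enumerate}
\end{theo}

These properties are also recalled in \cite[\S3.1]{BSZ3} and
\cite[\S1.3]{SZ1}. Item (ii) is a weak consequence of the defining requirement
that $\Pi$ be microlocally equivalent to the Cauchy-Szeg\"o projector, and it
is all that we use of that requirement.

\subsection{The Bochner-Kodaira estimate}

Fix finitely many real vector fields $Y_\nu$ that span $TM$ at every point, and
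let $Y_\nu^{0,1}$ be their $(0,1)$ parts. Put
$$V_\nu=\ep\nabla_{Y_\nu}\,,\qquad W_\nu=\ep\nabla_{Y_\nu^{0,1}}\,,\qquad
\|u\|_l=\max_{|I|\le l}\|V^Iu\|\,,\qquad \|Wu\|_l=\max_\nu\|W_\nu u\|_l\,,$$
where $V^I$ is a product of $|I|$ of the $V_\nu$. We omit the subscript $l=0$.

On $L^N$-valued $(0,q)$-forms, let $\dbar$ be the $(0,q+1)$ part of the
exterior covariant derivative, and let $D=\dbar+\dbar^*$. Forms are normed so
that the coframe $\vartheta_j,\bar\vartheta_j$ dual to $Z_j,\bar Z_j$ is
orthonormal whenever $\{Z_j\}$ is a local frame of $T^{1,0}M$ with
$\Theta(Z_j,\bar Z_l)=\delta_{jl}$.

\begin{lem}\label{BK}
For large $N$, every smooth section $u$ and every smooth form $v$ of odd degree
satisfy
$$\|u\|_1\le C(\|Wu\|+\|u\|)\,,\qquad \|Dv\|^2\ge\tfrac N2\|v\|^2\,.$$
\end{lem}

\begin{proof}
Give each $\Lambda^{0,q}$ a fixed unitary connection. In a frame as above, put
$P_j=\nabla_{\bar Z_j}$ and $e_j=\bar\vartheta_j\wedge$. Up to endomorphisms
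independent of $N$, we have $P_j^*=-\nabla_{Z_j}$ and
$D=\sum(e_jP_j+e_j^*P_j^*)$. Write $\equiv$ for equality modulo operators
$\sum B_\nu\nabla_{Y_\nu}+B$ whose coefficients are endomorphisms independent
of $N$. Since $\Theta$ has type $(1,1)$,
$$[P_j,P_l]\equiv0\,,\qquad [P_j,P_l^*]\equiv N\delta_{jl}\,.$$
The $e_j$ anticommute, $e_je_l^*+e_l^*e_j=\delta_{jl}$, and $\sum e_je_j^*$ is
multiplication by the degree. With $\nabla''=\nabla^{0,1}$, it follows that
$$\nabla^*\nabla\equiv2\,\nabla''^*\nabla''+mN\,,\qquad
D^2\equiv\nabla''^*\nabla''+N\deg\,.$$
Paired with any form $v$, the omitted terms contribute at most
$C\|v\|(\|\nabla v\|+\|v\|)$. The first identity therefore gives
$\|\nabla v\|\le C(\|\nabla''v\|+\sqrtn\|v\|)$, which contains the first
assertion. For $v$ of odd degree, the second identity then gives
$$\|Dv\|^2\ge\|\nabla''v\|^2+N\|v\|^2-C\|v\|\big(\|\nabla''v\|+\sqrtn\|v\|\big)
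\ge\big(N-C\sqrtn-\tfrac14C^2\big)\|v\|^2\,.\qedhere$$
\end{proof}

\subsection{Bounds on derivatives}

\begin{prop}\label{apriori}
For each $l$ there is a constant $C_l$ such that, for all $N\ge1$ and all
$s\in\hcal_N$,
$$\|s\|_l\le C_l\|s\|\,,\qquad \|Ws\|_l\le C_l\,\ep\|s\|\,.$$
\end{prop}

\begin{proof}
Since each $\hcal_N$ is finite dimensional, we may take $N$ large, depending on
$l$. We shall prove three inequalities:
\begin{align}
\|s\|_{l+1}&\le C(\|Ws\|_l+\|s\|_l)\,,\label{one}\\
\|Ws\|_l&\le C\ep\|s\|_{l+2}\,,\label{two}\\
\ep\|s\|_{l+2}&\le\eta\|s\|_{l+1}
\quad\mbox{for any $\eta>0$, once $N\ge N(\eta,l)$.}\label{three}
\end{align}
Together they give $\|s\|_{l+1}\le C^2\eta\|s\|_{l+1}+C\|s\|_l$. Taking
$\eta=1/(2C^2)$, we get the first assertion by induction on $l$. The second
then follows from (\ref{two}).

The commutator
$[W_\mu,V_\nu]=\ep^2\nabla_{[Y_\mu^{0,1},Y_\nu]}+\Theta(Y_\mu^{0,1},Y_\nu)$ is
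a combination of $1$ and the $V$'s with coefficients bounded in
$\mathcal C^\infty(M)$. Hence $\|[W_\mu,V^I]s\|\le C\|s\|_{|I|}$, and
(\ref{one}) is Lemma \ref{BK} applied to $u=V^Is$.

For the other two inequalities we work on $X$. Let $\Psi^r$ be the classical
pseudodifferential operators of order $r$. Write $B\sim B'$ if $B-B'$ has order
$-\infty$ in a conic neighborhood of $\Sigma$. For $u$ of weight $N$ and
$s\in\hcal_N$, we have the following facts.
\begin{enumerate}
\item[(a)] If $B\in\Psi^{-1}$, then $\|Bu\|=N^{-1}\|BTu\|\le C\ep^2\|u\|$.
\item[(b)] If $B\sim B'$, then $(B-B')\Pi$ is smoothing by Theorem
\ref{BG}(ii). Inserting powers of $T$ as in (a), we get
$\|(B-B')s\|=O(N^{-\infty})\|s\|$.
\item[(c)] If $B\in\Psi^0$ and $\sup|\sigma(B)|<\eta$, then
$\|Bu\|\le\eta\|u\|$ for large $N$. Indeed, $B$ is the sum of an operator of
norm less than $\eta$ and a compact operator. The norm of the compact part on
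the $N$th weight space tends to zero, since these spaces are mutually
orthogonal.
\end{enumerate}

Let $R\in\Psi^1$ be the component of $\dbar_b-\bar D_0$ along $\wh Y_\mu$.
Since $\bar D_0s=0$, we have $W_\mu s=\ep Rs$. Near $\Sigma$, the symbols of
the $\wh Y_\nu$ generate the ideal of functions vanishing on $\Sigma$. So by
Theorem \ref{BG}(i) and Taylor's formula,
$$R\sim\sum B_{\nu\nu'}\wh Y_\nu\wh Y_{\nu'}+B_0\,,\qquad
B_{\nu\nu'}\in\Psi^{-1},\quad B_0\in\Psi^0\,.$$
Commutation with $\wh Y_\nu$ preserves each $\Psi^r$. Therefore, up to $\sim$,
the operator $\wh Y^IR$ is a finite sum of terms $B\wh Y^{I'}$ in which either
$B\in\Psi^{-1}$ and $|I'|\le|I|+2$, or $B\in\Psi^0$ and $|I'|\le|I|$. By (a)
and $\lcal^2$ boundedness, each term satisfies
$\|B\wh Y^{I'}s\|\le C\ep^{-|I|}\|s\|_{|I|+2}$. With (b), this proves
(\ref{two}).

Finally, $\sigma(\wh Y_\nu)/\sigma(T)$ is homogeneous of degree zero and
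vanishes on $\Sigma$. Cutting off to a small conic neighborhood of $\Sigma$, we
find $B\in\Psi^0$ with $\wh Y_\nu\sim BT$ and $\sup|\sigma(B)|<\eta/2$. For
$|I|\le l+1$ and large $N$, (b) and (c) give
$$\ep\|V_\nu V^Is\|=N^{-1}\|\wh Y_\nu V^Is\|
\le\|BV^Is\|+O(N^{-\infty})\|s\|\le\eta\|s\|_{l+1}\,.$$
Since also $\ep\|s\|\le\eta\|s\|$ for large $N$, this proves (\ref{three}).
\end{proof}

\subsection{The dimension count}

\begin{prop}\label{complete}
For large $N$, every smooth section $u$ of $L^N$ satisfies
$$\|u-\Pi_Nu\|\le C(\|Wu\|+\ep\|u\|)\,.$$
\end{prop}

\begin{proof}
Let $D^+$ be the restriction of the elliptic operator $D$ to forms of even
degree, and let $Q$ be the orthogonal projection onto $\ker D^+$. The index of
$D^+$ is $\int_Me^{Nc_1(L)}\mathrm{Td}(M,J)$ by the index theorem \cite{AS},
and its cokernel is zero by Lemma \ref{BK}. By Theorem \ref{BG}(iii), then,
$$\dim\ker D^+=\dim\hcal_N\,.$$

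If $v$ is an even eigenform of $D^2$ with eigenvalue $\lambda\ne0$, then $Dv$
is an odd one, so $\lambda\ge N/2$ by Lemma \ref{BK}. Regarding a section $u$
as a $0$-form, we conclude that
$$\|u-Qu\|\le\sqrt2\,\ep\|\dbar u\|\le C\|Wu\|\,.$$
For $s\in\hcal_N$, Proposition \ref{apriori} now gives
$\|s-Qs\|\le C\ep\|s\|\le\frac12\|s\|$. So $Q:\hcal_N\to\ker D^+$ is injective,
and by the equality of dimensions it is onto. Given $u$, choose $s\in\hcal_N$
with $Qs=Qu$. Then $\|s\|\le2\|u\|$, and
$$\|u-\Pi_Nu\|\le\|u-s\|\le\|u-Qu\|+\|Qs-s\|\le C(\|Wu\|+\ep\|u\|)\,.\qedhere$$
\end{proof}

\subsection{Scaling limit of the coherent states}\label{s-scaling}

Take the coordinates of Theorem \ref{main} on a small closed ball
$\Omega=\{|x|\le\delta\}$, and write $dV=\rho(x)dx$. The metric $g$ is
Euclidean at $x=0$. Let $e_L$ be a unit frame of $L$ over $\Omega$ that is
parallel along rays from the origin. Its connection form is
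$\beta=\int_0^1t\,\iota_x\Theta(tx)\,dt$, so
\begin{equation}\label{beta}
\beta=\tfrac12\sum(x_jd\bar x_j-\bar x_jdx_j)+O(|x|^2)\,.
\end{equation}
To a section $u$, equal to $Fe_L^{\otimes N}$ on $\Omega$, we attach the
function
$$\wt u(z)=\rho(\ep z)^{1/2}F(\ep z)\,,\qquad |z|\le\delta/\ep\,,$$
extended by zero. The map $u\mapsto(\wt u,u|_{M\setminus\Omega})$ is an
isometry. Thus we may regard both $\lcal^2(M,L^N)$ and $\lcal^2(\C^m)$ as
subspaces of
$$\lcal_N=\lcal^2(\C^m)\oplus\lcal^2(M\setminus\Omega,L^N)\,.$$

\begin{defin}
For $|w|<\delta/\ep$ and $0\le q\le2m$, the {\it coherent state\/}
$\phi^N_{w,q}\in\hcal_N$ is the vector such that
$\d_q\wt s(w)=\langle s,\phi^N_{w,q}\rangle$ for all $s\in\hcal_N$.
\end{defin}

\begin{theo}\label{coherent}
For each $R>0$ we have $\|\phi^N_{w,q}-\phi_{w,q}\|_{\lcal_N}=O(\ep)$,
uniformly for $|w|\le R$ and $0\le q\le 2m$.
\end{theo}

\begin{proof}
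Call a family of functions on the balls $|z|\le\delta/\ep$ {\it tempered\/} if
each derivative is bounded by a polynomial in $|z|$ that is the same for all
members of the family. For instance, if $F$ is smooth on $\Omega$ and is
$O(|x|^l)$, then the functions $\ep^{-l}F(\ep z)$ are tempered.

For a vector field $Y=\sum Y^q\d_q$ on $\Omega$, the operator $\ep\nabla_Y$
acts on $\wt u$ as
$$\sum_{q=1}^{2m}Y^q(\ep z)\,\d_q+\ep^{-1}\beta(Y)(\ep z)
-\tfrac\ep2\,(Y\log\rho)(\ep z)\,.$$
Let $\bar Z_j$ now denote the $(0,1)$ part of $\d/\d\bar x_j$. These fields
equal $\d/\d\bar x_j$ at the origin, and they form a frame of $T^{0,1}M$ over
$\Omega$ if $\delta$ is small. By (\ref{beta}),
\begin{equation}\label{compare}
\d_q=\ep\nabla_{\d_q}+c_q\quad(q\ge1)\,,\qquad
\bar Z^0_j=\ep\nabla_{\bar Z_j}+\ep E_j\,,
\end{equation}
where the functions $c_q$ and the coefficients of the first order differential
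operators $E_j$ are tempered.

Fix a real cutoff function $\chi$ on $M$, supported in the interior of $\Omega$
and equal to $1$ near $z_0$. Write $\phi=\phi_{w,q}$ and $\phi^N=\phi^N_{w,q}$,
and let $\chi\phi$ be the section corresponding to $\chi(\ep z)\phi(z)$. We
compare these vectors along the chain
$$\phi^N\,,\qquad\Pi_N(\chi\phi)\,,\qquad\chi\phi\,,\qquad\phi\,.$$

Let $s\in\hcal_N$ with $\|s\|=1$, and let $u$ be $\chi s$ or
$\nabla_{\bar Z_j}(\chi s)$. Proposition \ref{apriori} gives $\|u\|_l\le C_l$
for every $l$. By the first formula in (\ref{compare}), each derivative of
$\wt u$ is a combination of the functions $\wt{V^Iu}$ with tempered
coefficients. Its $\lcal^2$ norm on the unit ball about $z$ is therefore
bounded by a polynomial in $|z|$. By the Sobolev inequality on these unit
balls, the functions $\wt u$ are tempered, uniformly in $s$. By the second
formula in (\ref{compare}), so are the functions
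$\ep^{-1}\bar Z^0_j\,\wt{\chi s}$. Lemma \ref{mean}, applied to $\wt{\chi s}$,
now gives for large $N$
$$|\langle s,\phi^N-\chi\phi\rangle|
=|\d_q\wt{\chi s}(w)-\langle\wt{\chi s},\phi\rangle|\le C\ep\,.$$
Taking the supremum over $s$, we get $\|\phi^N-\Pi_N(\chi\phi)\|\le C\ep$.

Next, since $\bar Z^0_j\phi=0$, formula (\ref{compare}) gives
$$\ep\nabla_{\bar Z_j}(\chi\phi)
=\ep\,\frac{\d\chi}{\d\bar x_j}(\ep z)\,\phi-\ep E_j(\chi\phi)\,.$$
This is $O(\ep)$ in $\lcal^2$, because $\phi$ stays in a bounded subset of
Schwartz space. Hence $\|W(\chi\phi)\|\le C\ep$, and Proposition
\ref{complete} yields $\|\Pi_N(\chi\phi)-\chi\phi\|\le C\ep$. Lastly,
$\|\chi\phi-\phi\|\le C\ep$ by the rapid decay of $\phi$.
\end{proof}

\section{The correlation formula}\label{s-corr}

\subsection{General ensembles}

It costs nothing to work in the generality of \cite[\S4]{BSZ3}. Let $\scal$ be
a finite dimensional Euclidean space of smooth sections of a real vector bundle
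$V$ with a metric, over any Riemannian manifold $M$. Let $s\in\scal$ be random,
with a continuous density $\psi$ that decays faster than every power of
$\|s\|$. For $z\in M_n$, put $\ecal_zs=(s(z^1),\dots,s(z^n))$.

\begin{theo}\label{KR}
On the open subset of $M_n$ where $\ecal_z$ is onto, the measure $\E|Z_s|^n$
has the continuous density
\begin{equation}\label{Kn}
K_n(z)=\frac1{\bbb\ecal_z\bbb}\int_{\ker\ecal_z}\
\prod_{p=1}^n\bbb\nabla s(z^p)\bbb\ \psi(s)\,ds\,.
\end{equation}
\end{theo}

\noindent
(At a zero of $s$, the derivative $\nabla s$ does not depend on the
connection.) We use the coarea formula \cite[3.2.12]{Fe} in the following form.
If $G$ is a smooth map from a Riemannian manifold $U$ to a Euclidean space $E$,
and $\gamma$ is continuous with compact support, then
$$\int_E\Big(\int_{G^{-1}(a)}\gamma\Big)\,da=\int_U\gamma\,\bbb dG\bbb\,.$$
If $\dim E>\dim U$, both sides are zero.

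\begin{proof}
Fix $w$ with $\ecal_w$ onto, and let $E$ be the orthogonal complement of
$\ker\ecal_w$. Trivialize $V$ by orthonormal frames near the points $w^p$. The
map $T_z=\ecal_z|_E$ is invertible for $z$ in the closure of a small
neighborhood $U$ of $w$. Write $s=a+b$ with $a\in E$ and $b\in\ker\ecal_w$, and
define $G_b:U\to E$ by $G_b(z)=-T_z^{-1}\ecal_zb$. Then
$$\ecal_zs=T_z\big(a-G_b(z)\big)\,,$$
so $(Z_s)^n\cap U=G_b^{-1}(a)$. By Sard's theorem, for each $b$ almost every
$a$ is a regular value of $G_b$. For such $a$, the section $s$ vanishes
transversally at each $z^p$ with $z\in G_b^{-1}(a)$. Hence $|Z_s|^n$ is, on
$U$, the Riemannian volume of $G_b^{-1}(a)$.

For a test function $\gamma$ on $U$, the integral of $\gamma$ against this
measure is continuous in $s$ off a closed null set. Fubini's theorem and the
coarea formula give
\begin{align*}
\E(|Z_s|^n,\gamma)
&=\int_{\ker\ecal_w}\int_E\psi(a+b)\Big(\int_{G_b^{-1}(a)}\gamma\Big)da\,db\\
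&=\int_U\gamma(z)\Big[\int_{\ker\ecal_w}\psi\big(G_b(z)+b\big)\,
\bbb dG_b(z)\bbb\,db\Big]dz\,.
\end{align*}
The bracket is continuous in $z$ by dominated convergence, since
$\|G_b(z)+b\|\ge\|b\|$ and $\bbb dG_b\bbb\le C\|b\|^{\dim E}$. It is thus the
unique continuous density of $\E|Z_s|^n$ on $U$, and it remains to evaluate it
at $z=w$. There $G_b=0$ and $dG_b=-T_w^{-1}\bigoplus_p\nabla b(w^p)$. Since
$|\det T_w|=\bbb\ecal_w\bbb$, we obtain (\ref{Kn}) at $w$, which was arbitrary.
\end{proof}

\subsection{Gaussian ensembles}

To prove Theorem \ref{formula}, take $\scal=\hcal_N^k$ with its standard
Gaussian density $\psi$. Then $\ecal_z\ecal_z^*$ is the hermitian matrix
$I_k\otimes A(z)$, whose real determinant is $(\det A)^{2k}$. So $\ecal_z$ is
onto exactly when $\det A>0$, and $\bbb\ecal_z\bbb=(\det A)^k$. In that case
$\ker\ecal_z$ has complex codimension $nk$, and the restriction of $\psi$ to it
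is $\pi^{-nk}$ times its standard Gaussian density. Hence (\ref{Kn}) becomes
(\ref{KN}). \qed

\section{Universality of the scaling limit}\label{s-univ}

\subsection{Correlations as functions of the coherent states}

Consider vectors $v=(v_{pq})$, with $1\le p\le n$ and $0\le q\le2m$, in a
complex Hilbert space. Assume that the Gram matrix $A(v)$ of
$v_{10},\dots,v_{n0}$ is invertible, and let $v_{pq}^\perp$ be the component of
$v_{pq}$ orthogonal to these $n$ vectors. Take independent standard Gaussians
$s_1,\dots,s_k$ in a finite dimensional subspace containing all the $v_{pq}$.
Let $\xi^p:\R^{2m}\to\C^k$ be the real linear map with matrix
$$\xi^p_{jq}=\langle s_j,v^\perp_{pq}\rangle\,,\qquad
1\le j\le k\,,\quad 1\le q\le 2m\,.$$
For positive definite real $2m\times2m$ matrices $g^1,\dots,g^n$, we define
$$\Phi(v,g)=\frac1{[\pi^n\det A(v)]^k}\
\E\prod_{p=1}^n\bbb\xi^p(g^p)^{-1/2}\bbb\,.$$
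The choice of subspace is immaterial, because an orthogonal projection of a
standard Gaussian is a standard Gaussian. For the same reason, $\xi^p$ has the
law of the matrix $(\langle s_j,v_{pq}\rangle)$, jointly in $p$, conditioned on
the vanishing of all the $\langle s_j,v_{p'0}\rangle$.

\begin{lem}\label{lip}
Suppose that $\|v_{pq}\|\le c^{-1}$ and $\det A(v)\ge c$ for some $c>0$. If
$\|v'_{pq}-v_{pq}\|\le\tau$ and $|g^p-I|\le\tau$ for all $p,q$, with $\tau$
small enough, then $\det A(v')>0$ and
$$|\Phi(v',g)-\Phi(v,I)|\le C\tau\,.$$
Here $C$ and the bound on $\tau$ depend only on $c,n,k,m$.
\end{lem}

\begin{proof}
The vector $v^\perp_{pq}$ is a linear combination of the $v$'s whose
coefficients are polynomials in their inner products divided by $\det A(v)$.
Hence both $\det A$ and $v^\perp_{pq}$ change by $O(\tau)$. Use the same
Gaussians $s_j$, in the span of $v$ and $v'$, to compute both values of $\Phi$.
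Then the arrays $\xi=(\xi^p)$ and $\xi'=(\xi'^p(g^p)^{-1/2})$ are Gaussian with
bounded variances, and $\E|\xi'-\xi|^2=O(\tau^2)$. By the Cauchy-Binet formula,
$\bbb\xi^p\bbb$ is the Euclidean norm of the vector of real $2k\times2k$ minors
of $\xi^p$. So the two products differ by at most
$C(|\xi|+|\xi'|)^{2nk-1}|\xi'-\xi|$, and the Cauchy-Schwarz inequality finishes
the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $z$ range over a compact set $\kcal\subset(\C^m)_n$. In $\lcal_N$ put
$$v_{pq}=\phi_{z^p,q}\,,\qquad v^N_{pq}=\phi^N_{z^p,q}\,,$$
and let $g^p_N$ be the matrix of the metric $g$ at $x=\ep z^p$. The
exponentials $\zeta\mapsto e^{\zeta\cdot\bar z^p}$ are linearly independent, so
$\det A(v)\ge c>0$ on $\kcal$. We have $g^p_N=I+O(\ep)$, and
$v^N_{pq}=v_{pq}+O(\ep)$ by Theorem \ref{coherent}. Lemma \ref{lip} shows that
$\det A(v^N)>0$ for large $N$ and that
\begin{equation}\label{last}
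\Phi(v^N,g_N)=\Phi(v,I)+O(\ep)\qquad\mbox{uniformly on }\kcal\,.
\end{equation}
It remains to recognize the two sides.

The right side of (\ref{KN}) is unchanged if all sections are multiplied by
$\rho^{1/2}$ near the points considered, since the numerator and the
denominator both acquire the factor $\prod_p\rho(\ep z^p)^k$. At a zero of $s$,
the covariant derivative is the ordinary one, and derivatives in $z$ are $\ep$
times those in $x$. Each $\bbb\cdot\bbb$ is homogeneous of degree $2k$.
Theorem \ref{formula} and the definition of the coherent states therefore give
$$\Phi(v^N,g_N)=\ep^{2nk}K^N_{nk}(\ep z^1,\dots,\ep z^n)\,.$$

To compute $\Phi(v,I)$, take the $s_j$ in the span of the $v_{pq}$. They are
Schwartz functions annihilated by the model Cauchy-Riemann operators, so
$\langle s_j,v_{pq}\rangle=\d_qs_j(z^p)$ by Lemma \ref{mean}. The covariances
of these variables are
$\langle v_{p'q'},v_{pq}\rangle=\d_q\phi_{z^{p'},q'}(z^p)$. These are the
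covariances of the $1$-jets of the field $f_j$ in (\ref{Kinf}). In particular
$A(v)=A^\infty(z)$, and $\xi^p$ has the conditional law of $df(z^p)$. At a
zero, the model equations reduce to the ordinary Cauchy-Riemann equations.
Hence $\xi^p$ is complex linear, and $\bbb\xi^p\bbb=\det_\C(\xi^p\xi^{p*})$.
Thus $\Phi(v,I)=K^\infty_{nkm}(z)$, and (\ref{last}) is the assertion of the
theorem. \qed

\begin{rem}
In the K\"ahler case $Ws=0$ for all $s\in\hcal_N$, so Proposition
\ref{apriori} follows from (\ref{one}) alone. The argument then proves the
universality theorem of \cite{BSZ2} without any microlocal analysis.
\end{rem}

\end{document}
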